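\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Taub-NUT deformations and Calabi-Yau metrics]{Taub-NUT deformations of arbitrary order and Calabi-Yau metrics in every K\"ahler class}
\author{Claude}
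\date{Autonomous unpublished manuscript}

\begin{abstract}
Min showed that the Taub-NUT deformation of a hyperk\"ahler cone of real dimension $4n$ along a locally free circle action is ALF. He used it as the model at infinity for Calabi-Yau metrics in the compactly supported K\"ahler classes of crepant resolutions.

We remove the hypotheses on the action and on the class. The deformation along any $k$ commuting symmetries has volume growth of order $4n-k$ and a unique asymptotic cone, which we identify, and it is the model at infinity of a Calabi-Yau metric in every K\"ahler class. In the locally free case we find the optimal rate of convergence to the model. It is $r^{-(4n-1)}$ for compactly supported classes and $r^{-1}$ for all other classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Asymptotically conical Calabi-Yau metrics on a crepant resolution of a Calabi-Yau cone are well understood. They were constructed by Joyce \cite{Joyce} for quotient singularities, by van Coevering \cite{vC} in compactly supported K\"ahler classes, and by Goto \cite{Goto} in all K\"ahler classes. Their rates of convergence were studied further by Conlon and Hein \cite{CH}.

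Min \cite{Min} began a parallel theory with non-maximal volume growth. Starting from a hyperk\"ahler cone $M$ of dimension $4n$ with a locally free $\mathbb S^1$-symmetry, he proved that the Taub-NUT deformation of $M$ is ALF: its volume growth has order $4n-1$, its asymptotic cone has dimension $4n-1$, and its curvature decays. For $n\ge2$ he then constructed a Calabi-Yau metric in each compactly supported K\"ahler class of a crepant resolution of $M/\Gamma$. This metric converges to the model at the rate $r^{-4n+3+\varepsilon}$, where $r$ is the distance. The analogous theorem for a model of Apostolov and Cifarelli is in \cite{Min2}, again for compactly supported classes. Other metrics of Taub-NUT type are constructed by Ma \cite{Ma}.

Taub-NUT deformations can be performed along any number $k$ of commuting symmetries \cite{GRG, Bi}, and $k$ is called the order. Rochon \cite{Ro} described the geometry at infinity in two toric cases, by compactifying them as manifolds with corners. These are the deformations of order one of asymptotically conical toric hyperk\"ahler manifolds, and the deformations of maximal order of $\mathbb H^n$. He left the intermediate orders open, even for $\mathbb H^n$.

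In this article we treat all cones with smooth link, all orders and all K\"ahler classes.

\subsection{Statement of results}
Let $S$ be a compact connected 3-Sasakian manifold of dimension $4n-1$. Let $(M,g_0,I_i,\omega_i)$ be the hyperk\"ahler cone over $S$, with radius $\rho$ and vertex $o\notin M$. Let $T_1,\dots,T_k$, $k\ge1$, be commuting infinitesimal automorphisms of $S$ which are linearly independent over $\R$. They may have zeros, and their orbits need not be closed. We write $T_s=\sum s_\alpha T_\alpha$ for $s\in\R^k$, and $\TT$ for the compact torus that they generate. Let
\[
x=(x_1,x_2,x_3):M\to(\R^k)^3
\]
be the homogeneous hyperk\"ahler moment map. The Taub-NUT deformation $(g_T,I_i^T,\omega_i^T)$ is the hyperk\"ahler structure on $M$ given by \eqref{gT} below. The metric $g_a$ of \cite{Min} is the case $k=1$, $T_1=aT$. Put
\[
N=4n-k,\qquad r=(\rho^2+|x|^2)^{1/2},\qquad \ell=\Big(1+\min_{|s|=1}|T_s|_{g_0}^2\Big)^{1/2}.
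\]
On $\{\rho\ge1\}$ we have $1\le \ell\le C\rho$ and $\rho\le r\le C\rho^2$. By the \emph{locally free case} we mean that $k=1$ and $T_1$ has no zero. Then $\ell$ is comparable to $\rho$.

\begin{theorem}\label{A}
For every choice of $T_1,\dots,T_k$ the metric $g_T$ has the following properties.
\begin{enumerate}
\item[(i)] The distance from $o$ is $(1+o(1))r$ at infinity, and there is $\nu\in(0,\infty)$ with $\Vol B(o,R)=(\nu+o(1))R^{4n-k}$.
\item[(ii)] The asymptotic cone is unique and isometric to $M_0\times\R^{3k}$. Here $M_0=(x^{-1}(0)\cup\{o\})/\TT$ carries the length metric induced by $g_0$.
\item[(iii)] On $\{\rho\ge1\}$ we have $|\nabla^j\Rm|\le C_j\ell^{-2-j}$. The curvature tends to zero at infinity if and only if we are in the locally free case, and then $|\Rm|\le C/r$.
\end{enumerate}
\end{theorem}

So local freeness plays no role for the volume growth or the asymptotic cone, and it is exactly the condition for curvature decay.

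There are an explicit diffeomorphism $\Phi$ of $M$ and an explicit function $K$ such that $\Phi:(M,I_1^T,\omega_1^T)\to(M,I_1,\ddb K)$ is a holomorphic isometry. Let $\Gamma$ be a finite group acting freely and isometrically on $S$. We call $\Gamma$ \emph{compatible} if it preserves $I_1$ and $|x_2|^2+|x_3|^2$, and acts on $(T_1,\dots,T_k)$ by orthogonal matrices. For $k=1$ this is the hypothesis of \cite{Min}, see Remark \ref{compat}. A resolution $\pi:Y\to (M/\Gamma)\cup\{o\}$ of the vertex is \emph{crepant} if $(\omega_2+i\omega_3)^n$ descends to $M/\Gamma$ and extends to a holomorphic volume form on $Y$. We regard tensors on $Y$ as $\Gamma$-invariant tensors on $M$. In the next two theorems, estimates on $M$ are taken with respect to $g_T$ and hold on $\{\rho\ge1\}$.

\begin{theorem}\label{B}
Let $n\ge2$, let $\Gamma$ be compatible and let $Y$ be a crepant resolution. Then every K\"ahler class $\kk\in H^2(Y,\R)$ contains a complete Calabi-Yau metric $\omega$ with the following properties.
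\begin{enumerate}
\item[(i)] The metric $\Phi^*g_\omega$ is uniformly equivalent to $g_T$, and
\begin{equation}\label{B1}
|\nabla^j(\Phi^*\omega-\omega_1^T)|\le C_j\,\ell^{-2-j}\qquad(j\ge0).
\end{equation}
\item[(ii)] There is a $\Gamma$-equivariant diffeomorphism $\Psi$ of $M$ with $|\Psi^*g_\omega-g_T|\le C/\rho$. Hence balls of large radius $R$ about a fixed point have volume $(\nu/|\Gamma|+o(1))R^{4n-k}$, and the asymptotic cone is $(M_0\times\R^{3k})/\Gamma$.
\item[(iii)] Let $\omega'=\omega+\ddb u$ be a Ricci-flat K\"ahler metric with $|\omega'-\omega|_\omega\to0$ at infinity. If $|u|$ grows at most like the power $1-\delta$ of the distance for some $\delta>0$, then $\omega'=\omega$.
\end{enumerate}
\end{theorem}

Applying the theorem to $\kk/c$ and rescaling gives a metric in $\kk$ modeled on $c\,g_T$, for any $c>0$.

\begin{theorem}\label{C}
In the situation of Theorem \ref{B}, suppose that $\pi$ is not an isomorphism.
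\begin{enumerate}
\item[(i)] If $\kk$ is compactly supported, then $\omega=\ddb(K+\psi)$ on $M/\Gamma$, where
\begin{equation}\label{mass}
\psi\circ\Phi=-(A+o(1))\,r^{2-N},\qquad A=-\frac{2|\Gamma|}{(2n)!\,N(N-2)\,\nu}\int_Y\kk^{2n}>0.
\end{equation}
\item[(ii)] In the locally free case, if $\kk$ is compactly supported, then
\[
|\nabla^j(\Phi^*\omega-\omega_1^T)|\le C_j\,r^{-(4n-1)}\rho^{-j}\qquad(j\ge0),
\]
and $|\Phi^*\omega-\omega_1^T|$ is not $o(r^{-(4n-1)})$.
\item[(iii)] In the locally free case, if $\kk$ is not compactly supported, then $|\Phi^*\omega-\omega_1^T|=O(r^{-1})$, and no closed form $\omega'\in\kk$ satisfies $|\Phi^*\omega'-\omega_1^T|=o(r^{-1})$.
\end{enumerate}
\end{theorem}

Part (i) is the counterpart of the leading term of the potential of an ALE metric \cite{Joyce}. Here is an application.

\begin{corollary}\label{D}
Let $Z$ be the adjoint variety of a complex simple Lie algebra $\mathfrak g\ne\mathfrak{sl}_2$, with $\dim_\C Z=2n-1$. For each $1\le k\le\operatorname{rank}\mathfrak g$, every K\"ahler class of the canonical bundle $\mathcal K_Z$ contains complete Calabi-Yau metrics with volume growth of order $4n-k$. For $k=1$ they can be chosen ALF.
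\end{corollary}

The Tian-Yau-Hein theorem used in \cite{Min} requires a Ricci potential which decays faster than $r^{-2}$. For a general class, the Ricci potential of our approximate solution is $O(\rho^{-4})$, and in some directions this is only $O(r^{-2})$. We use exact barriers instead. We view the Taub-NUT deformation as an order-preserving operation on all invariant K\"ahler potentials, namely an infimal convolution along the complexified action. Applied to the cone potential it gives a supersolution of the Monge-Amp\`ere equation. Applied to the potential of the four-dimensional Eguchi-Hanson metric, read as a function of $\rho$, it gives a subsolution.

The operation combines Kiselman's minimum principle \cite{Ki} with the formulas of LeBrun \cite{Le} and Min for the deformed potential. The representation of a K\"ahler class by a harmonic form on the link comes from \cite{Goto, CH}. The splitting argument in Theorem \ref{A} follows ideas of Cheeger, Colding and Minicozzi \cite{CC, CCM}.

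Two questions remain open. Outside the locally free case we find the leading term of the potential in compactly supported classes, but not the optimal rate for the metric. Also, our uniqueness statement assumes a bound on the potential. Min asks whether an ALF Calabi-Yau metric is determined by its K\"ahler class and its asymptotic cone alone. Example \ref{nonunique} shows that it is not, even up to homothety.

\subsection{Organization of the article}
In Section \ref{s2} we define the deformation of an invariant K\"ahler potential, and compute its volume form and its curvature. In Section \ref{s3} we prove Theorem \ref{A}. Section \ref{s4} contains the barriers and the proof of Theorem \ref{B}. Theorem \ref{C} is proved in Section \ref{s5}, and examples are given in Section \ref{s6}.

\section{K\"ahler metrics with $\R^k$-symmetry}\label{s2}

\subsection{Hyperk\"ahler cone with $\R^k$-symmetry}
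We refer to \cite{BG} for 3-Sasakian geometry. Write $I=I_1$, $m=2n$, $t=\rho^2/2$ and $d^cf=-df\circ I$. Thus $dd^c=2\ddb$ and $\omega_1=\ddb t$. The Reeb fields are $\xi_i=I_i\rho\partial_\rho$. The moment maps and their $g_0$-gradients are
\[
x_i^\alpha=\tfrac12g_0(T_\alpha,\xi_i),\qquad \nabla^0x_i^\alpha=-I_iT_\alpha .
\]
The map $x$ is $\TT$-invariant and homogeneous of degree $2$, and $z=x_2+ix_3:M\to\C^k$ is $I$-holomorphic. Invariance gives $\omega_i(T_\alpha,T_\gamma)=0$. So at each point the span of the $T_\alpha$ and its images under $I_1,I_2,I_3$ are mutually orthogonal. Let $G=(g_0(T_\alpha,T_\gamma))$ be the Gram matrix.

The Taub-NUT deformation is the hyperk\"ahler quotient of $M\times\mathbb H^k$ by $\R^k$ \cite{GRG, Bi}. In other words, it is the Riemannian quotient of the graph $\{(p,a,x(p))\}\subset M\times\R^k\times\R^{3k}$ by the fields $T_\alpha+\partial/\partial a_\alpha$. The slice $a=0$ identifies it with $M$, and then
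\begin{equation}\label{gT}
\begin{aligned}
g_T(v,v)&=\min_{a\in\R^k}\{|v-T_a|_{g_0}^2+|a|^2\}+|dx(v)|^2,\\
\omega_1^T&=\omega_1+\textstyle\sum_\alpha dx_2^\alpha\wedge dx_3^\alpha,
\end{aligned}
\end{equation}
with cyclic permutations for $\omega_2^T$ and $\omega_3^T$.

For $\zeta=s+is'\in\C^k$ let $\phi_\zeta$ be the time-one flow of $-IT_s+T_{s'}$. This is a holomorphic action of $\C^k$ which commutes with dilations. It preserves $T_\alpha$, $z$ and $\omega_2+i\omega_3$, hence also the volume form $\omega_1^m$. Since $S$ is compact,
\begin{equation}\label{distort}
e^{-C|s|}t\le t\circ\phi_s\le e^{C|s|}t,\qquad e^{-C|s|}g_0\le\phi_s^*g_0\le e^{C|s|}g_0 .
\end{equation}

\subsection{A determinant identity}
Fix $p\in M$. We identify a real $(1,1)$-form $\kappa$ at $p$ with the Hermitian form $v\mapsto\kappa(v,Iv)$, and by means of $g_0$ with a Hermitian operator on $(T_pM,I)$. Its complex determinant is $\kappa^m/\omega_1^m$. For a positive Hermitian form $P$ put
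\begin{equation}\label{hat}
\widehat P(v)=\min_{a,c\in\R^k}\{P(v-T_a-IT_c)+|a|^2+|c|^2\}+|dz(v)|^2 .
\end{equation}

\begin{lemma}\label{det}
The map $P\mapsto\widehat P$ is injective and order preserving, and $\widehat{\lambda P}\le\lambda\widehat P$ for $\lambda\ge1$. If $B$ is a Hermitian operator which anticommutes with $I_2$, then $\det\widehat{e^B}=1$.
\end{lemma}

\begin{proof}
The inequalities are clear from \eqref{hat}. Consider the complex linear maps $\mathsf T(a+ic)=T_a+IT_c$ and $\mathsf D=dz$. Then
\[
\widehat P=(P^{-1}+\mathsf T\mathsf T^*)^{-1}+\mathsf D^*\mathsf D,
\]
which gives injectivity. Since $\mathsf D\mathsf T=0$, it also gives
\[
\det\widehat P=\frac{\det\big(1+\mathsf D(P^{-1}+\mathsf T\mathsf T^*)\mathsf D^*\big)}{\det(P^{-1}+\mathsf T\mathsf T^*)}
=\det P\;\frac{\det(1+\mathsf DP^{-1}\mathsf D^*)}{\det(1+\mathsf T^*P\mathsf T)} .
\]
Let $P=e^B$. Then $\det P=1$ and $P^{-1}=I_2PI_2^{-1}$. The map $\mathsf D^*$ sends the standard basis to the vectors $-I_2T_\alpha$, and $I_2$ is antiunitary. So $\mathsf DP^{-1}\mathsf D^*$ is the complex conjugate of the Hermitian matrix $\mathsf T^*P\mathsf T$, and the last quotient is $1$.
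\end{proof}

\subsection{The deformation of a K\"ahler potential}
Let $\beta$ be a closed real $(1,1)$-form on $M$ which is the pull-back of a $\TT$-invariant form on $S$. We allow $\beta=0$. As $H^1(S,\R)=0$, there is a unique $h:S\to\R^k$ of mean zero with $dh^\alpha=-\iota_{T_\alpha}\beta$. It is $\TT$-invariant, and we view it as a bounded function on $M$. Put
\[
b(p,s)=2\int_0^1\langle s,h(\phi_{\tau s}p)\rangle\,d\tau .
\]
Then $|b|\le C|s|$. Moreover $\partial_sb=2h(\phi_sp)$, because $dh^\gamma(-IT_\alpha)=\beta(T_\gamma,IT_\alpha)$ is symmetric in $\alpha,\gamma$. For a smooth $\TT$-invariant function $u$ on $M$ define
\begin{equation}\label{transform}
\begin{aligned}
U_u(p,s)&=u(\phi_{-s}p)+b(p,-s)+|s|^2+\tfrac12|z(p)|^2,\\
\widetilde u(p)&=\inf_{s\in\R^k}U_u(p,s).
\end{aligned}
\end{equation}

Regard $U_u$ as a function on $M\times\C^k$ which does not depend on $s'$. Let $\kappa=\beta+\ddb u$ and $\varpi(p,\zeta)=\phi_{-\zeta}p$. We claim that on $M\times\C^k$
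\begin{equation}\label{upstairs}
\beta+\ddb U_u=\varpi^*\kappa+\sum ds_\alpha\wedge ds'_\alpha+\sum dx_2^\alpha\wedge dx_3^\alpha .
\end{equation}
Indeed, the field $X=-IT_s+T_{s'}$ on $M\times\C^k$ is holomorphic, and
\[
L_X\beta=d\big(\langle s,d^ch\rangle-\langle s',dh\rangle\big)=dd^c\langle s,h\rangle .
\]
Integrating along the flow of $-X$ gives $\varpi^*\beta-\beta=\ddb\, b(p,-s)$. The other terms of \eqref{upstairs} are immediate.

\begin{proposition}\label{deform}
Suppose that $\kappa>0$, and let $y^\alpha=h^\alpha-\frac12du(IT_\alpha)$, so that $dy^\alpha=-\iota_{T_\alpha}\kappa$. Then $\Phi_u(p)=\phi_{y(p)}p$ is a diffeomorphism of $M$, the function $\widetilde u$ is smooth, and $\widetilde\kappa=\beta+\ddb\widetilde u$ is a K\"ahler form. For fixed $p$ and $s=y(p)$,
\begin{equation}\label{frozen}
(\phi_s^*\widetilde\kappa)_p=\widehat{\kappa_p}.
\end{equation}
Moreover $\Phi_u^*\widetilde\kappa=\kappa+\sum dx_2^\alpha\wedge dx_3^\alpha$ and
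\begin{equation}\label{graph}
(\Phi_u^*g_{\widetilde\kappa})(v,v)=\min_{a\in\R^k}\{|v-T_a|_\kappa^2+|a|^2\}+|dy(v)|^2+|dz(v)|^2 .
\end{equation}
\end{proposition}

\begin{proof}
We have $\partial_sU_u=2(s-y(\phi_{-s}p))$, and the Hessian in $s$ is $2(\delta_{\alpha\gamma}+g_\kappa(T_\alpha,T_\gamma))\ge2$. So there is a unique minimum point $s(p)$. It is smooth in $p$, and $p\mapsto\phi_{-s(p)}p$ is the inverse of $\Phi_u$.

Since $U_u$ does not depend on $s'$, implicit differentiation gives
\[
\widetilde u_{p\bar p}=U_{p\bar p}-U_{ps}U_{ss}^{-1}U_{s\bar p}=U_{p\bar p}-U_{p\bar\zeta}U_{\zeta\bar\zeta}^{-1}U_{\zeta\bar p},\qquad U=U_u .
\]
Thus $\widetilde\kappa$ is obtained by minimizing the Hermitian form \eqref{upstairs} over the $\C^k$-component of a tangent vector. This is \eqref{frozen}, and it shows that $\widetilde\kappa>0$.

Along the section $j(p)=(p,s(p))$ the form $dU_u$ vanishes on $T\C^k$, so $j^*d^cU_u=d^c\widetilde u$. Pulling \eqref{upstairs} back by $j\circ\Phi_u$ gives the formula for $\Phi_u^*\widetilde\kappa$.

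Finally $d\phi_{-s}\,d\Phi_u(v)=v-IT_{dy(v)}$ for $s=y(p)$. Insert this vector in \eqref{hat} and put $e=c+dy(v)$. Since $g_\kappa(IT_e,v-T_a)=-\langle e,dy(v)\rangle$, the terms linear in $e$ cancel. So the minimum is at $e=0$, which gives \eqref{graph}.
\end{proof}

For $\beta=0$ and $u=t$ we have $y=x_1$. In this case we write $K=\widetilde t$ and $\Phi=\Phi_t$. By \eqref{gT} and Proposition \ref{deform}, $\Phi$ is a holomorphic isometry from $(M,I_1^T,\omega_1^T)$ to $(M,I,\ddb K)$. Using also Lemma \ref{det},
\begin{equation}\label{K}
K\circ\Phi=t+|x_1|^2+\tfrac12|z|^2=\tfrac12r^2+\tfrac12|x_1|^2,\qquad(\ddb K)^m=\omega_1^m .
\end{equation}
For $k=1$ these are the map $\Phi_a$ and the potential $K^a_{\mathrm{ALF}}$ of \cite{Min}.

\subsection{An estimate of the curvature}

\begin{proposition}\label{curv}
Suppose in addition that on $\{\rho\ge1\}$ the form $\kappa$ is uniformly equivalent to $\omega_1$ and satisfies $|(\nabla^0)^j\kappa|_{g_0}\le C_j\rho^{-j}$. Then the metric \eqref{graph} satisfies $|\nabla^j\Rm|\le C_j\ell^{-2-j}$ there.
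\end{proposition}

\begin{proof}
The metric is the quotient of the graph of $(y,z)$ in $(M,g_\kappa)\times\R^k\times\R^{3k}$ by the fields $T_\alpha+\partial/\partial a_\alpha$. The vertical bundle is the image of the bundle map $F$ on $\R^k$ given by these fields. The normal bundle is the image of the bundle map $F$ on $\R^{3k}$ given by the gradients of the defining equations. In both cases
\[
|Fe|\ge c\,\ell|e|,\qquad|\nabla^jF|\le C_j\rho^{1-j}\le C_j'\ell^{1-j}\quad(j\ge1).
\]
For the normal bundle we use here that the $g_\kappa$-gradients $-IT_\alpha$ of the $y^\alpha$ are orthogonal to those of $x_2$ and $x_3$. Put $F^+=(F^*F)^{-1}F^*$ and $\Pi=FF^+$. Then $|F^+|\le C/\ell$, and
\begin{align*}
\nabla\Pi&=(1-\Pi)(\nabla F)F^++\big((1-\Pi)(\nabla F)F^+\big)^*,\\
\nabla F^+&=-F^+(\nabla F)F^++F^+(F^+)^*(\nabla F)^*(1-\Pi).
\end{align*}
By induction, both orthogonal projections satisfy $|\nabla^j\Pi|\le C_j\ell^{-j}$. So the $j$-th derivatives of the second fundamental form and of the O'Neill tensor are $O(\ell^{-1-j})$. The $j$-th derivative of the ambient curvature is $O(\rho^{-2-j})$. The formulas of Gauss and O'Neill give the result.
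\end{proof}

By \eqref{graph}, the deformation does not increase the norm of the differential of a $\TT$-invariant function. So $\ell$ and $\rho$ are Lipschitz, and on a ball of radius $c\,\ell(p)$ about $p$ they are comparable to their values at $p$. Rescale this ball by $\ell(p)^{-2}$. By \cite[Proposition 1.2]{TY} and \cite[Theorem 9]{WY}, the curvature bounds give a holomorphic immersion of a Euclidean ball of fixed size, centered at $p$, in which the metric is uniformly Euclidean and has bounded derivatives of all orders. We call these immersions \emph{charts at scale $\ell$}. Charts at scale $1$ are defined likewise.

\section{Taub-NUT deformations of arbitrary order}\label{s3}
In this section norms, gradients, Laplacians and integrals refer to $g_T$, unless another metric is indicated.

\subsection{An estimate of the distance function}
Put
\[
\sigma=\tr(1+G)^{-1}\in(0,k],\qquad Q=\sum_i\langle(1+G)^{-1}x_i,x_i\rangle\le\sigma|x|^2 .
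\]

\begin{lemma}\label{ident}
The functions $x_i^\alpha$ are harmonic, and
\begin{gather*}
\langle\nabla x_i^\alpha,\nabla x_j^\gamma\rangle=\delta_{ij}\big(1-(1+G)^{-1}\big)_{\alpha\gamma},\\
|\nabla t|^2=\rho^2-4Q,\qquad \Delta t=4(n-k)+4\sigma,\\
|\nabla r|^2=1-Q/r^2\in[\tfrac34,1],\qquad\Delta(r^2/2)=N+\sigma .
\end{gather*}
Moreover $r\le\dist(o,\cdot)\le\sqrt2\,r$, and $|\nabla^2r^2|\le C\rho/\ell$ on $\{\rho\ge1\}$.
\end{lemma}

\begin{proof}
The map $z=z\circ\Phi$ is $I_1^T$-holomorphic, so $x_2$ and $x_3$ are harmonic. By symmetry so is $x_1$. The gradient of an invariant function $f$ is its gradient for the graph metric $g_0+|dx|^2$, that is,
\begin{equation}\label{grad}
\nabla f=\nabla^0f-\sum_{i,\alpha,\gamma}\big((1+G)^{-1}\big)_{\alpha\gamma}\,g_0(\nabla^0f,\nabla^0x_i^\alpha)\,\nabla^0x_i^\gamma .
\end{equation}
This gives the three gradient identities, and the one for $t$ shows that $Q\le\rho^2/4$. It follows that $\Delta|x_i|^2=2(k-\sigma)$. Since $\Delta(K\circ\Phi)=4n$, the two Laplacians follow from \eqref{K}.

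The function $r$ is $1$-Lipschitz, and a radial segment has length at most $\rho+|x|$. This gives the distance bounds. Finally, $r^2/2$ is the restriction to the graph of a function with bounded Hessian, whose gradient has a normal component of length $\sqrt Q\le\rho/2$. The second fundamental form of the graph is $O(1/\ell)$, so the Hessian bound follows.
\end{proof}

\subsection{Two properties of the moment map}
The next lemma replaces the assumption of local freeness.

\begin{lemma}\label{moment}
We have $k\le n$. There is a constant $C$ such that
\begin{enumerate}
\item[(i)] $\Vol_{g_0}\{t\le1,\ |x_1|\le\varepsilon\}\le C\varepsilon^k$ for all $\varepsilon>0$;
\item[(ii)] for each $p\in M$ there is $v\in T_pM$ with $dx(v)=x(p)$ and $|v|_{g_0}^2\le C|x(p)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the local normal form for Hamiltonian torus actions \cite{GS} to $\TT$ and $\omega_1$. Near any $p_0\in M$ it gives real coordinates $\theta_a,\eta_a$ and complex coordinates $w_j$, centered at $p_0$, in which
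\begin{equation}\label{normal}
x_1=x_1(p_0)+\sum_a\eta_ac_a+\sum_j|w_j|^2c_j'
\end{equation}
with constant vectors $c_a,c'_j\in\R^k$. These vectors span $\R^k$, since a nonzero Killing field $T_s$ cannot vanish on an open set. So $dx_1$ is onto at some point. There the $T_\alpha$ are independent, and hence $4k\le4n$.

(i) Lebesgue measure on a product of coordinate intervals and discs pushes forward to a multiple of Lebesgue measure on a box in the variables $(\eta_a,|w_j|^2)$. By \eqref{normal} and compactness, the bound holds on $\{\frac14\le t\le1\}$. By homogeneity the whole volume is at most $C\sum_{j\ge0}2^{-4nj}(4^j\varepsilon)^k\le C'\varepsilon^k$.

(ii) It suffices to find, for each $i$, a vector $v_i$ with $dx_i(v_i)=x_i$ and $|v_i|_{g_0}^2\le C|x_i|$. Indeed, we may project $v_i$ orthogonally onto the span of the $I_iT_\alpha$, and then take $v=v_1+v_2+v_3$. By symmetry let $i=1$. By homogeneity and compactness it suffices to work near one point $p_0$. If $x_1(p_0)\ne0$, take $v_1=\frac12\rho\partial_\rho$.

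If $x_1(p_0)=0$, write \eqref{normal} at $p$ as $x_1=\sum\lambda_le_l$. Here the $\lambda_l\in[0,1]$ are the numbers $|\eta_a|$ and $|w_j|^2$, and the $e_l$ are the vectors $\pm c_a$ and $c'_j$. Among all $\mu$ with $0\le\mu_l\le\lambda_l$ and $\sum\mu_le_l=x_1$, choose one which minimizes $\sum\mu_l$. The convex hull of $\{e_l:\mu_l>0\}$ does not contain $0$, since otherwise we could decrease $\mu$. There are only finitely many such hulls, so $\sum\mu_l\le C|x_1|$.

Now choose $v_1$ so that each $\lambda_l$ has derivative $\mu_l$ along $v_1$. Its $\eta_a$-component has size $\mu_l$. Its $w_j$-component is radial, of size $\mu_l/(2|w_j|)$, and is zero if $\mu_l=0$. Both sizes are at most $\sqrt{\mu_l}$, so $v_1$ has the required properties.
\end{proof}

\subsection{The volume growth of $g_T$}
Let $V(R)=\Vol\{r\le R\}$. Near the vertex $g_T=(1+O(\rho^2))g_0$, so the vertex contributes no boundary terms to the integrations by parts below.

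\begin{proposition}\label{volume}
The ratio $V(R)/R^N$ increases to a limit $\nu\in(0,\infty)$. Moreover
\[
\int_{r\ge1}\sigma r^{-N}<\infty,\qquad\int_{r\le R}\sigma=o(R^N),\qquad\int_{r\le R}|\nabla^2x|^2=o(R^{N-2}).
\]
\end{proposition}

\begin{proof}
We first bound $V$ from above by Moser's argument. For $\tau\in[0,1]$ let $\lambda_\tau=\frac12d^c(t+\frac\tau2|z|^2)$. The forms $d\lambda_\tau$ are symplectic and join $\omega_1$ to $\omega_1^T$. The fields $\xi_1$ and $T_\alpha$ preserve $\lambda_\tau$, and their Hamiltonians are
\[
H_\tau=\lambda_\tau(\xi_1)=t+\tau|z|^2,\qquad\lambda_\tau(T_\alpha)=x_1^\alpha .
\]
Define $X_\tau$ by $\iota_{X_\tau}d\lambda_\tau=-\dot\lambda_\tau$. Then
\[
\dot H_\tau+dH_\tau(X_\tau)=\dot\lambda_\tau(\xi_1)+d\lambda_\tau(X_\tau,\xi_1)=0,
\]
and in the same way $dx_1(X_\tau)=0$. The level sets of $H$ in $[0,1]\times M$ are compact, so the flow exists up to time $1$. It carries $(\omega_1,t,x_1)$ to $(\omega_1^T,H_1,x_1)$. Since $\{r\le R\}\subset\{H_1\le R^2,|x_1|\le R\}$, Lemma \ref{moment}(i) gives
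\[
V(R)\le\Vol_{g_0}\{t\le R^2,|x_1|\le R\}=R^{4n}\Vol_{g_0}\{t\le1,|x_1|\le R^{-1}\}\le CR^N .
\]

By Lemma \ref{ident} and the divergence theorem,
\begin{equation}\label{flux}
NV(R)+\int_{r\le R}\sigma=R\int_{r=R}|\nabla r|\le R\int_{r=R}|\nabla r|^{-1}=RV'(R).
\end{equation}
So $(R^{-N}V)'\ge R^{-N-1}\int_{r\le R}\sigma$. This proves the first assertion. Integrating in $R$ gives $\int_{r\ge1}\sigma r^{-N}<\infty$, and hence $\int_{r\le R}\sigma=o(R^N)$.

As $g_T$ is Ricci-flat, Bochner's formula gives $|\nabla^2x|^2=\frac12\Delta|\nabla x|^2=-\frac32\Delta\sigma$. The last estimate follows by integrating against a cutoff $\chi(r^2/R^2)$, whose Laplacian is $O(R^{-2})$.
\end{proof}

\subsection{The asymptotic cone of $g_T$}
We need two preliminary facts.

First, the Bishop-Gromov inequality and the segment inequality \cite[Theorem 2.11]{CC} hold for $g_T$. The latter says that for a ball $\mathcal B$ of radius $R$ and $f\ge0$,
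\[
\int_{\mathcal B\times \mathcal B}\Big(\int_{\gamma_{p,p'}}f\Big)\,dp\,dp'\le C(n)\,R\Vol(\mathcal B)\int_{2\mathcal B}f,
\]
where $\gamma_{p,p'}$ is a minimizing geodesic. If $S$ is the unit sphere, $g_T$ extends to a smooth complete Ricci-flat metric, and there is nothing to add. Otherwise $\operatorname{diam}S<\pi$ by the theorems of Myers and Cheng. Since $g_T=(1+O(\rho^2))g_0$, every path through $o$ can then be shortened. So minimizing geodesics between points of $M$ stay in $M$. The proofs of both inequalities use only the comparison of Jacobians along such geodesics.

Second, let $L_0=x^{-1}(0)\cup\{o\}$. Einstein metrics and their Killing fields are real analytic, so $L_0\cap S$ is a compact real analytic set. Nearby points of such a set are joined in it by short curves \cite[Theorem 6.10]{BM}. For $p,p'\in L_0$ let $d_0(p,p')$ be the infimum of the $g_0$-lengths of curves in $L_0$ from $p$ to $\TT p'$. Then $d_0$ is continuous, and it makes $M_0=L_0/\TT$ a proper metric cone.

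\begin{proposition}\label{cone}
As $\lambda\to0$, the space $(M\cup\{o\},\lambda^2g_T,o)$ converges to $M_0\times\R^{3k}$ in the pointed Gromov-Hausdorff sense. Moreover $\dist(o,\cdot)/r\to1$ at infinity.
\end{proposition}

\begin{proof}
Dilation by $\lambda$ identifies $\lambda^2g_T$ with the deformation $g_\lambda$ along the fields $T_\alpha/\lambda$. Its moment map is $q=x/\lambda$. Denote its distance by $d_\lambda$. In this proof $\sigma$ and $\nabla$ refer to $g_\lambda$, and we use the measure $\lambda^{-k}d\Vol_{g_\lambda}$. Proposition \ref{volume} and the Bishop-Gromov inequality show that, within a bounded distance from $o$,
\begin{equation}\label{small}
\int(\sigma+|\nabla^2q|^2)\to0,
\end{equation}
and balls of any fixed radius have measure bounded above and below.

A curve of $g_\lambda$-length $L$ lifts horizontally to the graph. The $M$-component of the lift has $g_0$-length at most $L$, and it differs from the curve only by the action of $\TT$. In particular
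\begin{equation}\label{lip}
\dist_{g_0}(p,\TT p')\le d_\lambda(p,p'),\qquad|q(p)-q(p')|\le d_\lambda(p,p').
\end{equation}
For $p\in L_0$ and $e\in\R^{3k}$, write $p_\lambda\to(p,e)$ if $\dist_{g_0}(p_\lambda,\TT p)\to0$ and $q(p_\lambda)\to e$. Since $x=\lambda q$, every sequence at bounded $d_\lambda$-distance from $o$ has a subsequence which converges in this sense. So it suffices to show that every $(p,e)$ is a limit, and that $p_\lambda\to(p,e)$ and $p'_\lambda\to(p',e')$ imply
\begin{equation}\label{pyth}
d_\lambda(p_\lambda,p'_\lambda)^2\to d_0(p,p')^2+|e-e'|^2 .
\end{equation}
The last assertion of the proposition is the case $p'_\lambda=o$.

\emph{Step 1: reaching the zero level.} By Lemma \ref{moment}(ii) and a partition of unity, there is a smooth field $X$ on $M\setminus L_0$ with $|dx(X)+x|\le|x|/2$ and $|X|_{g_0}^2\le C|x|$. Along its flow, $|x|$ decays at least like $e^{-\tau/2}$. So the flow line from a point $p$ has $g_0$-length at most $C|x(p)|^{1/2}$ and ends on $L_0$. Its image under $x$ has length at most $3|x(p)|$. Since $g_\lambda\le g_0+|dq|^2$,
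\begin{equation}\label{retract}
d_\lambda(p,L_0)\le C|x(p)|^{1/2}+3|q(p)| .
\end{equation}

\emph{Step 2: the case $e=e'=0$.} The $d_\lambda$-diameter of a fixed orbit $\TT p$ tends to $0$. Indeed, $g_\lambda\le g_0$ on the orbit and $|T_s|_{g_\lambda}\le\lambda|s|$, while for every $\varepsilon>0$ a bounded set of parameters $s$ gives an $\varepsilon$-dense subset of $\TT$. We also have $g_\lambda\le g_0$ along curves in $L_0$. Together with \eqref{lip}, \eqref{retract} and the second fact above, this gives
\[
d_\lambda(p_\lambda,p)\to0,\qquad d_\lambda(p'_\lambda,p')\to0,\qquad\limsup d_\lambda(p,p')\le d_0(p,p').
\]
Conversely, lifting a minimizing curve gives a curve from $p$ to $\TT p'$ of $g_0$-length at most $d_\lambda(p,p')$, on which $|x|\le C\lambda$. By the Arzel\`a-Ascoli theorem these curves subconverge to a curve in $L_0$. Hence $\liminf d_\lambda(p,p')\ge d_0(p,p')$.

\emph{Step 3: the general case.} The field $W_e=\nabla\langle e,q\rangle$ is divergence free and has $g_\lambda$-length at most $|e|$. By \eqref{grad} its $g_0$-length is at most $C_\lambda\rho$, so it is complete. The same formula gives
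\begin{equation}\label{W}
|dq(W_e)-e|\le\sigma|e|,\qquad|W_e|_{g_0}^2\le\sigma|e|^2 .
\end{equation}
For $\tau\in[0,1]$ let $p_\lambda(\tau)$ and $p'_\lambda(\tau)$ be the flow lines of $W_{-e}$ and $W_{-e'}$ from $p_\lambda$ and $p'_\lambda$. Let $\gamma_\tau:[0,1]\to M$ be a minimizing geodesic between them, and put
\[
\mathcal E=\int_0^1\Big(\sigma(p_\lambda(\tau))+\sigma(p'_\lambda(\tau))+\int_{\gamma_\tau}|\nabla^2q|\Big)d\tau .
\]
The flows preserve the measure. By \eqref{small} and the segment inequality, the integral of $\mathcal E$ over all pairs of starting points in a ball of fixed radius about $o$ tends to $0$. So, after moving $p_\lambda$ and $p'_\lambda$ by a $d_\lambda$-distance $o(1)$, we may assume that they lie in $M$ and that $\mathcal E\to0$. We may also assume that for almost all $\tau$ the ends of $\gamma_\tau$ are not cut points of each other. By \eqref{lip} the limits are unchanged.

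By \eqref{W} we now have $p_\lambda(\tau)\to(p,(1-\tau)e)$ and $p'_\lambda(\tau)\to(p',(1-\tau)e')$, uniformly in $\tau$. Therefore, on all of $[0,1]$,
\[
(q\circ\gamma_\tau)'=(1-\tau)(e'-e)+o(1)+O\Big(\int_{\gamma_\tau}|\nabla^2q|\Big).
\]
The first variation formula gives
\[
\frac{d}{d\tau}\,\frac12d_\lambda(p_\lambda(\tau),p'_\lambda(\tau))^2=\langle e,(q\circ\gamma_\tau)'(0)\rangle-\langle e',(q\circ\gamma_\tau)'(1)\rangle .
\]
Integrating in $\tau$, we obtain
\[
d_\lambda(p_\lambda,p'_\lambda)^2=d_\lambda(p_\lambda(1),p'_\lambda(1))^2+|e-e'|^2+o(1).
\]
Now \eqref{pyth} follows from Step 2.

Finally, let $(p,e)$ be given. The same averaging gives points converging to $(p,0)$ such that $\int_0^1\sigma\,d\tau\to0$ along their flow lines for $W_e$. By \eqref{W} the ends of these flow lines converge to $(p,e)$.
\end{proof}

\subsection{The curvature decay of $g_T$}

\begin{proof}[Proof of Theorem \ref{A}]
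Parts (i) and (ii) are Propositions \ref{volume} and \ref{cone}. The bound in (iii) is Proposition \ref{curv}. In the locally free case it gives $|\Rm|\le C\rho^{-2}\le C'/r$.

In every other case some $T_s$ with $s\ne0$ has a zero. For $k=1$ this is the definition. For $k\ge2$, choose $s_0$ such that $T_{s_0}$ generates a dense subgroup of $\TT$. At a maximum point $p$ of $\langle s_0,x_1\rangle$ on $S$, the field $T_{s_0}$ is a multiple of $\xi_1$. These two fields commute, so $\TT p$ lies in the $\xi_1$-orbit of $p$, which is a circle. Hence $T_1(p),\dots,T_k(p)$ are dependent.

So let $T_s$ vanish at $p$, and hence along the ray through $p$. It is a Killing field of $g_T$, and $|T_s|\le|s|$ by \eqref{gT}. Its linearizations at the points of the ray are nonzero and conjugate to each other. Thus $\nabla T_s$ has a constant operator norm $c>0$ along the ray. Suppose that the curvature tends to zero, and fix $L>|s|/c$. Far out on the ray, take a geodesic of length $L$ whose initial direction realizes this norm. The Jacobi field $T_s$ then has length close to $cL>|s|$ at its end, a contradiction.
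\end{proof}

\section{Calabi-Yau metrics on crepant resolutions}\label{s4}
In this section we prove Theorem \ref{B}. Let $E=\pi^{-1}(o)$. Compatibility makes the constructions of Section \ref{s2} equivariant under $\Gamma$ whenever $\beta$ and $u$ are $\Gamma$-invariant. Also $\Gamma$ acts on $x_1$ by orthogonal matrices. It acts on $z$ by unitary matrices, because $z$ is holomorphic and $|z|$ is invariant. This defines the action of $\Gamma$ on $M_0\times\R^{3k}$, and the convergence in Proposition \ref{cone} is equivariant.

\begin{remark}\label{compat}
Let $k=1$. The hypothesis in \cite{Min} is that $\Gamma$ preserves $I$ and $K$. By \eqref{transform}, $\lambda^{-4}K(\lambda p)\to\frac12|z|^2$ as $\lambda\to\infty$, and $K(\lambda p)=\lambda^2t+\lambda^4(\frac12|z|^2-x_1^2)+O(\lambda^6)$ as $\lambda\to0$. So such a group preserves $t$, $|z|$ and $x_1^2$, and by analyticity it sends $T_1$ to $\pm T_1$. Freeness is implicit in \cite{Min}. Indeed, a resolution of non-isolated singularities of $M/\Gamma$ contains compact subvarieties of positive dimension outside every compact set, so it has no compactly supported K\"ahler class.
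\end{remark}

\subsection{The K\"ahler class near the vertex}
By Goto's theorem (\cite[Theorem 5.1]{Goto}, see also \cite[Section 4]{CH}), the class $\kk$ contains an asymptotically conical K\"ahler form $\omega_Y$ with $\omega_Y^m=\omega_1^m$. We use it only near $E$.

Let $\beta$ be the pull-back to $M$ of the harmonic $2$-form on $S$ which represents $\kk$. It is invariant under $\TT$ and $\Gamma$, and it vanishes if and only if $\kk$ is compactly supported. On a compact Sasaki-Einstein manifold of dimension at least $5$, harmonic $2$-forms are basic and of type $(1,1)$ \cite{BG, Goto}. We apply this to the three Sasakian structures of $S$. It shows that $\beta$ annihilates $\rho\partial_\rho,\xi_1,\xi_2,\xi_3$ and is of type $(1,1)$ for each $I_i$. So the Hermitian operator $B$ of $\beta$ satisfies
\begin{equation}\label{Bop}
I_2B=-BI_2,\qquad B=0\ \text{on}\ \mathbb H\,\rho\partial_\rho,\qquad\|B\|\le c_0/t .
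\end{equation}
In particular $\tr B=0$ and $\pm\beta\le c_0\,\ddb\log t$.

The space $(M/\Gamma)\cup\{o\}$ is a normal affine variety \cite[Theorem 1.8]{CH}. It has a crepant resolution, so its singularity is rational and hence Cohen-Macaulay. As $m\ge3$, this gives $H^1(M/\Gamma,\mathcal O)=0$. Therefore
\[
\omega_Y=\beta+\ddb\varphi_Y\quad\text{on }M/\Gamma
\]
for a smooth real function $\varphi_Y$.

\begin{lemma}\label{log}
There is $\Lambda_0\ge c_0$ such that $\Lambda_0\log t-C\le\varphi_Y\le C$ on $\{t\le1\}$.
\end{lemma}

\begin{proof}
The functions $w=\varphi_Y+c_0\log t$ and $\log t$ are plurisubharmonic on $M/\Gamma$. By the Grauert-Remmert extension theorem they extend across the normal point $o$, so they define plurisubharmonic functions on $Y$. In particular $\varphi_Y\le C-c_0\log t$ on $\{t\le1\}$. Since $\tr B=0$, the function $\varphi_Y$ is $g_0$-subharmonic. Apply the maximum principle to $\varphi_Y-\delta\rho^{2-4n}$ and let $\delta\to0$. This gives the upper bound.

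Let $E_j$ be the divisorial components of $E$. By Siu's decomposition, the parts of the positive currents $\ddb w$ and $\ddb\log t$ carried by $E$ are $\sum a_j[E_j]$ and $\sum a'_j[E_j]$. Each $a'_j$ is positive, because near $o$ we have $t\le C\sum|f_l|^\varepsilon$ for some $\varepsilon>0$ and homogeneous holomorphic functions $f_l$ vanishing at $o$. Choose $\Lambda_0\ge c_0$ with $\Lambda_0a'_j\ge a_j$ for all $j$. The current
\[
\omega_Y+\ddb\big((\Lambda_0+c_0)\log t-w\big)
\]
has nonnegative part on $E$, and it equals $\beta+\Lambda_0\ddb\log t\ge0$ off $E$. So $\Lambda_0\log t-\varphi_Y$ extends to an $\omega_Y$-plurisubharmonic function on $Y$. Such a function is bounded above near $E$.
\end{proof}

\subsection{A subsolution and a supersolution}
Fix $\Lambda>\Lambda_0$ and consider the Eguchi-Hanson potential
\[
\Theta(t)=\sqrt{t^2+\Lambda^2}-\Lambda\arsinh(\Lambda/t).
\]
It satisfies
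\[
\Theta'=\sqrt{1+\Lambda^2/t^2},\qquad(t\Theta')'=1/\Theta',\qquad0\le t-\Theta\le\Lambda^2/(2t),
\]
and $\Theta=\Lambda\log t+O(1)$ as $t\to0$. Using \eqref{transform} with the form $\beta$ above, put
\[
\underline K=\widetilde{\Theta(t)},\qquad\overline K=\widetilde t,\qquad\kappa=\beta+\ddb\Theta(t),\qquad\Psi=\Phi_{\Theta(t)} .
\]
Since $U_t\ge|s|^2-C|s|$, the infimum defining $\overline K$ is attained, and $\overline K$ is continuous and bounded below. Clearly $\underline K\le\overline K$. Taking $s=0$ in \eqref{transform} gives
\begin{equation}\label{pole}
\underline K\le\Lambda\log t+C\quad\text{on }\{t\le1\}.
\end{equation}

\begin{lemma}\label{sub}
The form $\kappa$ is positive on $M$, and $\widetilde\kappa=\beta+\ddb\underline K$ satisfies $\widetilde\kappa^m>\omega_1^m$. At the point $\Psi(p)$, with $\rho=\rho(p)\ge1$, we have
\[
\widetilde\kappa^m/\omega_1^m=1+O(\rho^{-4}),\qquad\overline K-\underline K=O(\rho^{-2}).
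\]
\end{lemma}

\begin{proof}
Split $T_pM$ into the complex line spanned by $\rho\partial_\rho$, its image under $I_2$, and their orthogonal complement. On these three summands $\kappa$ equals $1/\Theta'$, $\Theta'$ and $\Theta'+B$. The third summand is nonzero since $n\ge2$. On it, \eqref{Bop} and $\Lambda>c_0$ give
\[
\Theta'+B>\sqrt{1+B^2}+B=e^{\arsinh B}.
\]
Let $B_1$ equal $-\log\Theta'$, $\log\Theta'$ and $\arsinh B$ on the three summands. It anticommutes with $I_2$, and we have $\kappa\ge e^{B_1}$ and $\kappa\ne e^{B_1}$. By Lemma \ref{det}, $\det\widehat{\kappa_p}>1$. By \eqref{frozen}, this determinant is the value of $\widetilde\kappa^m/\omega_1^m$ at $\Psi(p)$.

For $\rho\ge1$ we have $\kappa\le(1+C\rho^{-4})e^B$, so Lemma \ref{det} also gives the first estimate. For the second, evaluate $U_t(\Psi(p),\cdot)$ at the minimum point of $U_{\Theta(t)}(\Psi(p),\cdot)$. This gives $(\overline K-\underline K)(\Psi(p))\le(t-\Theta)(p)$.
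\end{proof}

\begin{lemma}\label{close}
We have $\Phi(p)=\Psi(p')$ with $\rho(p')$ comparable to $\rho(p)$. On $\{\rho\ge1\}$,
\[
|\Psi^*g_{\widetilde\kappa}-g_T|_{g_T}\le C/\rho,\qquad e^{-C/\ell^2}g_T\le\Phi^*g_{\widetilde\kappa}\le e^{C/\ell^2}g_T .
\]
\end{lemma}

\begin{proof}
The moment map of $\kappa$ is $y=h+\Theta'x_1$. So $y-x_1$ is invariant and bounded on $M$. On $\{\rho\ge1\}$ we have $|d(y-x_1)|_{g_T}\le|d(y-x_1)|_{g_0}\le C/\rho$ and $|\kappa-\omega_1|_{g_0}\le C\rho^{-2}$. Comparing \eqref{gT} with \eqref{graph} gives the first estimate.

If $\Phi(p)=\Psi(p')$, then $p'=\phi_sp$ with $s=x_1(p)-y(p')$. So
\[
s+x_1(\phi_sp)-x_1(p)=(x_1-y)(p')
\]
is bounded. Taking the inner product with $s$ gives
\[
|s|^2+\int_0^1|T_s|_{g_0}^2(\phi_{\tau s}p)\,d\tau\le C|s| .
\]
Hence $|s|\le C$, and \eqref{distort} shows that $\rho(p')$ is comparable to $\rho(p)$. It also shows that the left side is at least $c\,\ell(p)^2|s|^2$, so $|s|\le C\ell^{-2}$. Thus $P=(\phi_s^*\kappa)_p$ lies between $e^{-C/\ell^2}$ and $e^{C/\ell^2}$. Pull back the forms $\ddb K$ and $\widetilde\kappa$ from $\Phi(p)$ to $p$ by the fixed map $\phi_{x_1(p)}$. By \eqref{frozen} we get $\widehat 1$ and $\widehat P$. Lemma \ref{det} now gives the second estimate.
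\end{proof}

Note that $x_1$ and $y$ are bounded near $o$. So, by \eqref{distort}, $\Phi$ and $\Psi$ preserve each of the two ends of $M$. The next lemma says that $\overline K$ is a supersolution on all of $M$, although $\omega_1+\beta$ need not be positive.

\begin{lemma}\label{super}
Let $\varphi$ be a smooth function on $M$ which is bounded above near $o$. Suppose that $\beta+\ddb\varphi>0$, that $(\beta+\ddb\varphi)^m\ge\omega_1^m$, and that $\varphi-\overline K\to0$ at infinity. Then $\varphi\le\overline K$.
\end{lemma}

\begin{proof}
For $0<\delta<1$ put $\varphi_\delta=(1-\delta)\varphi+\delta\underline K$ and $\omega_\delta=\beta+\ddb\varphi_\delta$. By Lemma \ref{sub} and the concavity of $\det^{1/m}$, we have $\omega_\delta^m>\omega_1^m$. The function $\varphi_\delta-\overline K$ tends to $0$ at infinity, and to $-\infty$ at $o$ by \eqref{pole}.

Suppose that it is positive somewhere. Then it has a maximum point $p_0$. Choose $s_0$ with $\overline K(p_0)=U_t(p_0,s_0)$. The function $U_t-\varphi_\delta$ on $M\times\C^k$ has a minimum at $(p_0,s_0)$, so its complex Hessian is nonnegative there. Use \eqref{upstairs} and $\omega_1+\beta=1+B\le e^B$, and minimize over the $\C^k$-component. This gives
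\[
0<\phi_{s_0}^*\omega_\delta\le\widehat{e^B}\quad\text{at }\phi_{-s_0}p_0 .
\]
By Lemma \ref{det}, $\omega_\delta^m\le\omega_1^m$ at $p_0$, a contradiction. So $\varphi_\delta\le\overline K$, and we let $\delta\to0$.
\end{proof}

\subsection{The Monge-Amp\`ere equation}
We use the following result of Cheng and Yau \cite{CY}, with Yau's estimates as in \cite[Section 3]{TY}.

\begin{proposition}\label{chengyau}
Let $(Y,\underline\omega)$ be a complete K\"ahler manifold of dimension $m$, and let $f$ be a smooth function. Suppose that the curvature, the function $f$ and all their derivatives are bounded. Then for each $\varepsilon\in(0,1]$ the equation
\[
(\underline\omega+\ddb u_\varepsilon)^m=e^{f+\varepsilon u_\varepsilon}\underline\omega^m
\]
has a bounded solution with bounded derivatives of all orders, such that $\underline\omega+\ddb u_\varepsilon$ is uniformly equivalent to $\underline\omega$. If $\sup|u_\varepsilon|$ is bounded independently of $\varepsilon$, then all these bounds are independent of $\varepsilon$.
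\end{proposition}

\begin{proof}[Proof of Theorem \ref{B}, existence and parts (i), (ii)]
\emph{The background metric.} Choose $C_1$ with $\varphi_Y-C_1<\underline K-1$ near $\{t=1\}$. On $\{t\le1\}$ let $\underline\varphi$ be a regularized maximum of $\underline K$ and $\varphi_Y-C_1$, equal to the maximum where they differ by at least $1$. On $\{t\ge1\}$ let $\underline\varphi=\underline K$. By Lemma \ref{log} and \eqref{pole}, $\underline\varphi=\varphi_Y-C_1$ near $E$. So $\underline\omega=\beta+\ddb\underline\varphi$ is a smooth form on $Y$ in the class $\kk$. At each point it dominates a convex combination of $\omega_Y$ and $\widetilde\kappa$. Hence it is K\"ahler, and
\[
f=\log(\omega_Y^m/\underline\omega^m)\le0 .
\]
By Lemma \ref{close} and Proposition \ref{curv}, $\underline\omega$ is complete, and its curvature is bounded together with all derivatives. Write $\varrho=\rho\circ\Psi^{-1}$. By Lemma \ref{sub}, $f=O(\varrho^{-4})$. Since $\ddb f$ is the Ricci form of $\underline\omega$, elliptic estimates bound all derivatives of $f$. Interpolation then gives $|\nabla f|=O(\varrho^{-2})$.

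\emph{The uniform bound.} Let $u_\varepsilon$ be given by Proposition \ref{chengyau}. Choose points going to infinity along which $u_\varepsilon$ tends to its upper limit $L$ at infinity. In charts at scale $1$ about these points, a subsequence converges in $C^2$ to a function with maximum $L$ at the center. As $f\to0$, the equation gives $e^{\varepsilon L}\le1$. The same argument applies to the lower limit, so $u_\varepsilon\to0$ at infinity.

Since $f\le0$, the maximum principle gives $u_\varepsilon\ge0$. So the volume form $e^{\varepsilon u_\varepsilon}\omega_1^m$ of the solution is at least $\omega_1^m$. By Lemmas \ref{log} and \ref{sub} we may apply Lemma \ref{super} to $\underline\varphi+u_\varepsilon$. We get
\begin{equation}\label{sandwich}
0\le u_\varepsilon\le\overline K-\underline\varphi\quad\text{on }M/\Gamma .
\end{equation}
This bounds $u_\varepsilon$ uniformly on $\{t\ge1\}$. We also have $\tr_{\underline\omega}\ddb u_\varepsilon>-m$, so the maximum principle bounds $u_\varepsilon$ on the compact domain $\{t\le1\}\subset Y$.

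A subsequence therefore converges as $\varepsilon\to0$ to a function $u$ which has bounded derivatives and satisfies \eqref{sandwich}. The form $\omega=\underline\omega+\ddb u\in\kk$ is uniformly equivalent to $\underline\omega$, and $\omega^m=\omega_1^m$. So $\omega$ is a complete Calabi-Yau metric.

\emph{The asymptotics.} By \eqref{sandwich} and Lemma \ref{sub}, $u=O(\varrho^{-2})$. Apply the Schauder estimates at scale $1$ to the linear equation
\[
\ddb u\wedge\sum_{j=0}^{m-1}\omega^j\wedge\underline\omega^{m-1-j}=(e^f-1)\underline\omega^m .
\]
They give $|\omega-\underline\omega|=O(\varrho^{-2})$. With Lemma \ref{close} this proves the estimate in (ii), the uniform equivalence in (i), and \eqref{B1} for $j=0$. The rest of (ii) follows from Theorem \ref{A}.

For $j\ge1$, work in a chart at scale $\ell$ for $g_T$. There $\ell^{-2}\Phi^*\omega$ is Ricci-flat and uniformly Euclidean, so all its derivatives are bounded on a smaller ball \cite{SW}. A local potential $w$ of $\Phi^*\omega-\omega_1^T$ satisfies
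\begin{equation}\label{linear}
\ddb w\wedge\sum_{j=0}^{m-1}(\Phi^*\omega)^j\wedge(\omega_1^T)^{m-1-j}=0,
\end{equation}
where $\ddb$ is taken for $I_1^T$. This equation is uniformly elliptic, and its coefficients have bounded derivatives. In the chart we can choose $w$ with $|w|\le C\ell^2\sup|\Phi^*\omega-\omega_1^T|$. So the Schauder estimates give
\begin{equation}\label{interior}
\ell^j|\nabla^j(\Phi^*\omega-\omega_1^T)|(p)\le C_j\sup_{B(p,c\ell)}|\Phi^*\omega-\omega_1^T| ,
\end{equation}
which completes the proof of \eqref{B1}.
\end{proof}

\subsection{Uniqueness}
Since $(Y,\omega)$ is complete and Ricci-flat, the Poincar\'e inequality and the Moser theory of uniformly elliptic operators in divergence form hold on it at all scales \cite{SC}.

\begin{proof}[Proof of Theorem \ref{B}(iii)]
We may assume $\delta<1$. The function $\log(\omega'^m/\omega^m)$ is pluriharmonic and tends to $0$, so it vanishes. As in \eqref{linear}, $u$ then solves a uniformly elliptic equation $\operatorname{div}(\mathcal A\nabla u)=0$ on $(Y,\omega)$, with $\mathcal A\to1$ at infinity. Let $\mathcal B_R$ be the ball of radius $R\ge1$ about a fixed point, and put $D(R)=R^{-N}\int_{\mathcal B_R}|\nabla u|^2$. The Caccioppoli inequality gives $D(R)\le CR^{-2\delta}$.

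Let $u_R$ be the harmonic function on $\mathcal B_R$ with the boundary values of $u$. For every $\varepsilon>0$,
\[
\int_{\mathcal B_R}|\nabla(u-u_R)|^2\le\int_{\mathcal B_R}|(\mathcal A-1)\nabla u|^2\le\varepsilon R^ND(R)+C_\varepsilon .
\]
The function $|\nabla u_R|^2$ is subharmonic. By the mean value inequality it is at most $CD(R)$ on $\mathcal B_{R/2}$. Take $\theta\le\frac12$ and $\varepsilon=\theta^N$, and apply these two estimates with $R/\theta$ in place of $R$. We obtain
\[
D(R)\le C_2D(R/\theta)+C_\theta R^{-N},
\]
where $C_2$ does not depend on $\theta$. Choose $\theta$ with $C_2\theta^{2\delta}<1$. Iteration gives $D(R)\le CR^{-N}$. By the Poincar\'e inequality and Moser's estimate, the oscillation of $u$ on $\mathcal B_R$ is at most $CR\,D(2R)^{1/2}$. This tends to $0$ since $N>2$, so $u$ is constant.
\end{proof}

\section{The optimal decay rates}\label{s5}
In this section we pull everything back by $\Phi$. So $Y\setminus E$ is identified with $(M,I_1^T)/\Gamma$, the operators $\partial$, $\bar\partial$, $d^c$ refer to $I_1^T$, and $\omega_1^T=\ddb K$. Note that $N\ge3n\ge6$, and that $\sigma\ge c\,r^{-2}$ on $\{r\ge1\}$.

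\begin{lemma}\label{hardy}
In the locally free case $\int_{r\le R}\rho^{-2}\,d\Vol_{g_T}\le CR^{N-2}$, and $x$ vanishes somewhere on $M$.
\end{lemma}

\begin{proof}
Since $n\ge2$, Lemma \ref{ident} gives $\Delta t\ge4$ and $|\nabla t|^2\le2t$. So $\Delta\log t\ge2/t\ge|\nabla\log t|^2$. Multiply by the square of a cutoff $\chi(r/R)$ and integrate by parts. This gives $\int\chi^2/t\le2\int|\nabla\chi|^2\le CR^{N-2}$. If $x$ had no zero, then $\rho^2\le Cr$, and the integral would be at least $cR^{N-1}$ for large $R$.
\end{proof}

\subsection{Compactly supported classes}
We use the following estimate \cite{LY, SC}. The Green function of a uniformly elliptic symmetric operator $\operatorname{div}(\mathcal A\nabla\,\cdot)$ on $(Y,\omega)$ satisfies
\begin{equation}\label{green}
\mathcal G(p,q)\asymp\int_{\dist(p,q)}^\infty\frac{\tau\,d\tau}{\Vol B(p,\tau)} .
\end{equation}
Fix $p_0\in E$. Then $\mathcal G(p_0,\cdot)\asymp r^{2-N}$ at infinity.

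\begin{proof}[Proof of Theorem \ref{C}(i)]
Here $\beta=0$ and $\overline K=K$. By \eqref{sandwich}, $\omega=\ddb(K+\psi)$ with $\psi\le0$ and $\psi\to0$ at infinity. The function $\psi$ solves \eqref{linear}. It is not identically zero, because the completion of $g_T$ adds only one point, whereas $E$ has positive dimension. So $\psi<0$ by the strong maximum principle.

On $\{r\ge1\}$, equation \eqref{linear} is uniformly elliptic and in divergence form. Extend its coefficients to $Y$, and compare $-\psi$ with the Green function. With the Schauder estimates at scale $\ell$ this gives
\begin{equation}\label{psi}
-\psi\asymp r^{2-N},\qquad|\nabla^j\psi|\le C_jr^{2-N}\ell^{-j}.
\end{equation}

Next we compute the flux of $\psi$. Let $\chi$ vanish near $E$ and equal $1$ near infinity. Then $\alpha=\omega-\ddb(\chi(K+\psi))$ is a compactly supported representative of $\kk$. For large $R$, Stokes' theorem on $Y$ and on $M/\Gamma$ gives
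\begin{align*}
\int_{r\le R}(\omega^m-\alpha^m)&=\frac12\int_{r=R}d^c(K+\psi)\wedge\omega^{m-1},\\
\int_{r\le R}(\omega_1^T)^m&=\frac12\int_{r=R}d^cK\wedge(\omega_1^T)^{m-1}.
\end{align*}
Subtract, use $\omega^m=(\omega_1^T)^m$, and integrate by parts on $\{r=R\}$. This hypersurface has area $O(R^{N-1})$ by \eqref{flux}. Using \eqref{psi}, we get
\[
-\int_Y\kk^m=\frac12\int_{r=R}d^c\psi\wedge\sum_{j=0}^{m-1}\omega^j\wedge(\omega_1^T)^{m-1-j}=\frac{m!}{2}\int_{r=R}\partial_{\mathbf n}\psi+o(1),
\]
where $\mathbf n$ is the outer normal. By \eqref{flux}, the flux of $r^{2-N}$ through $\{r=R\}$ tends to $-N(N-2)\nu/|\Gamma|$. These limits are the same for $g_\omega$ and $g_T$.

Define $A$ by the formula in \eqref{mass}. Let $w$ be a smooth function on $Y$ equal to $\psi+Ar^{2-N}$ near infinity, and let $F=\Delta_\omega w$. By the choice of $A$, the flux of $w$ tends to $0$. Lemma \ref{ident} gives
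\begin{equation}\label{fund}
\Delta_{g_T}r^{2-N}=-(N-2)\,r^{-N}(\sigma+NQ/r^2),
\end{equation}
and also $|\nabla^2r^{2-N}|\le Cr^{-N}\rho/\ell$. By \eqref{psi}, replacing $\Delta_{g_T}$ by $\Delta_\omega$ changes \eqref{fund} by $O(r^{3-2N})$. The Monge-Amp\`ere equation gives $\Delta_\omega\psi=O(|\ddb\psi|^2)=O(r^{4-2N})$. As $N\ge6$, we conclude from Proposition \ref{volume} that
\begin{equation}\label{F}
|F|\le C\sigma r^{-N}\ \text{ on }\{r\ge1\},\qquad F\in L^1(Y),\qquad\int_YF=0 .
\end{equation}

Now let $\mathcal G$ be the Green function of $\Delta_\omega$, and put
\[
w_1(p)=-\int_Y\mathcal G(p,q)F(q)\,dq=-\int_Y\big(\mathcal G(p,q)-\mathcal G(p,p_0)\big)F(q)\,dq .
\]
Write $d=\dist(p_0,\cdot)$, let $R=d(p)$ be large, and let $0<\delta\le\frac14$. We split the integral into three regions.
\begin{itemize}
\item On $\{d\le R/4\}$, the Cheng-Yau gradient estimate for positive harmonic functions gives $|\mathcal G(p,q)-\mathcal G(p,p_0)|\le CR^{1-N}d(q)$.
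\item On the rest of $Y\setminus B(p,\delta R)$, \eqref{green} gives $\mathcal G(p,\cdot)\le C_\delta R^{2-N}$.
\item On $B(p,\delta R)$ the integral of $\mathcal G(p,\cdot)$ is at most $C\delta R^2$. To see this, integrate \eqref{green}. Use the Calabi-Yau volume bound $\Vol B(p,\delta R)\le C(\delta R/\tau)\Vol B(p,\tau)$ for $\delta R\le\tau\le R$, and $\Vol B(p,\tau)\asymp\tau^N$ for $\tau\ge R$.
\end{itemize}
Therefore
\begin{equation}\label{three}
|w_1(p)|\le CR^{1-N}\!\int_{d\le R/4}\!d\,|F|+C_\delta R^{2-N}\!\int_{d\ge R/4}\!|F|+C\delta R^2\sup_{B(p,R/4)}|F| .
\end{equation}
Let $R\to\infty$ and then $\delta\to0$. By \eqref{F} we get $w_1=o(r^{2-N})$. The function $w-w_1$ is harmonic and tends to $0$, so $w=w_1$. This is the expansion in \eqref{mass}, and $A>0$ by \eqref{psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Now $N=4n-1$, $\ell\asymp\rho$, $Q=\sigma|x|^2$ and $\sigma\le C\rho^{-2}\le C'/r$. By \eqref{F} and Lemma \ref{hardy}, $\int_Yd\,|F|<\infty$ and $|F|\le Cr^{-N-1}$. So \eqref{three} with $\delta=\frac14$ gives $w=O(r^{1-N})$.

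By \eqref{psi}, \eqref{fund} and the Monge-Amp\`ere equation, $\Delta_{g_T}w$ is $O(r^{-N}\rho^{-2})$ and its gradient is $O(r^{-N}\rho^{-3})$. The Schauder estimates at scale $\rho$ give $|\nabla^2w|\le Cr^{1-N}\rho^{-2}$. Thus
\begin{equation}\label{expansion}
\omega-\omega_1^T=-A\,\ddb r^{2-N}+O(r^{1-N}\rho^{-2}).
\end{equation}
The first term is $O(r^{-N})$ by Lemma \ref{ident}, and so is the second because $r\le C\rho^2$. The bounds on the derivatives follow from \eqref{interior}.

By Lemma \ref{hardy} there is a ray on which $x=0$. There $\rho=r$, so the error term in \eqref{expansion} is $O(r^{-N-1})$. By \eqref{K}, $\ddb(r^2/2)=\omega_1^T-i\partial x_1\wedge\bar\partial x_1$ along the ray. The common kernel of $\partial r$ and $\partial x_1$ has complex dimension at least $m-2>0$. On it, the first term of \eqref{expansion} equals $A(N-2)r^{-N}\omega_1^T$. Since $A>0$, the rate cannot be improved.
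\end{proof}

\subsection{The other classes}

\begin{proof}[Proof of Theorem \ref{C}(iii)]
The upper bound is \eqref{B1}, since $\ell^{-2}\le C/r$.

For the lower bound, note that $x:M\to\R^3$ is a submersion. By Lemma \ref{hardy}, $x^{-1}(0)$ is a nonempty submanifold of codimension $3$. So its complement $M^\circ$ is connected, and $H^2(M,\R)\to H^2(M^\circ,\R)$ is injective. The map $x:M^\circ\to\R^3\setminus\{0\}$ is a fiber bundle, because it is equivariant for $\R_+\times\operatorname{Sp}(1)$, which acts transitively on the base. The base is simply connected, so the fiber $L_1=x^{-1}(1,0,0)$ is connected.

By the Serre spectral sequence, the kernel of $H^2(M^\circ,\R)\to H^2(L_1,\R)$ is spanned by the pull-back of a generator of $H^2(\R^3\setminus\{0\},\R)$. This class has nonzero integral over a small sphere linking $x^{-1}(0)$, so it does not come from $M$. Hence $H^2(M,\R)\to H^2(L_1,\R)$ is injective.

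Since $[\beta]\ne0$, there is a smooth $2$-cycle $\Sigma$ in $L_1$ with $\int_\Sigma\beta\ne0$. Let $\Sigma_R$ be its image under dilation by $R$. On $\Sigma_R$ we have $r\ge R^2$. Its $g_T$-area is at most $CR^2$, because $g_T\le g_0$ on the fibers of $x$. The form $\omega_1^T$ is exact and $\Phi$ is homotopic to the identity. So for every closed $\omega'\in\kk$,
\[
0<\Big|\int_\Sigma\beta\Big|=\Big|\int_{\Sigma_R}(\omega'-\omega_1^T)\Big|\le C\sup_{\Sigma_R}r\,|\omega'-\omega_1^T| .
\]
Letting $R\to\infty$ proves the claim.
\end{proof}

\section{Examples}\label{s6}

\subsection{Canonical bundles of adjoint varieties}

\begin{proof}[Proof of Corollary \ref{D}]
The minimal nilpotent orbit $M\subset\mathfrak g$ is the hyperk\"ahler cone over a 3-Sasakian manifold which is homogeneous under the compact form of $\mathfrak g$ \cite{BG}. We have $Z=\mathbb P(M)$ and $\mathcal K_Z=\mathcal O(-n)$. So $\mathcal K_Z$ is a crepant resolution of $M/\Gamma$, where $\Gamma=\mathbb Z_n$ acts by scalars. This group lies in the circle generated by $\xi_1$. It is therefore compatible with any independent elements $T_1,\dots,T_k$ of a compact Cartan subalgebra, and Theorem \ref{B} applies.

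Now let $k=1$, and choose $T_1$ rational and not annihilated by any root. Its centralizer in $\mathfrak g$ is a Cartan subalgebra, which contains no nonzero nilpotent element. So $T_1$ generates a locally free circle action on $M$. Then the asymptotic cone has dimension $4n-1$, and the curvature is $O(1/r)$ by Theorem \ref{A} and \eqref{B1}. Hence the metric is ALF.
\end{proof}

\begin{example}
For $\mathfrak g=\mathfrak{sl}_{n+1}$ with $n\ge2$ we have $Z=\mathbb P(T^*\mathbb{CP}^n)$. The K\"ahler cone of $\mathcal K_Z$ is an open quadrant. Its compactly supported classes, which are those treated in \cite{Min}, form the single ray through $c_1(Z)$. We obtain ALF metrics on the whole quadrant. By Theorem \ref{C}, their rate of convergence is $r^{-(4n-1)}$ on this ray and $r^{-1}$ off it.
\end{example}

\subsection{ALF metrics with the same asymptotic cone}

\begin{example}\label{nonunique}
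Let the circle act on $\mathbb H^2=\C^4$ with weights $(a_1,-a_1,a_2,-a_2)$ in the coordinates $(z_1,w_1,z_2,w_2)$, where $0<a_1\le a_2$ are coprime. The deformation is a smooth ALF hyperk\"ahler metric on $\C^4$. On the level set $a_1z_1w_1+a_2z_2w_2=0$, the invariant polynomials are generated by $z_1^{a_2}w_2^{a_1}$, $w_1^{a_2}z_2^{a_1}$ and $z_1w_1$. The product of the first two is a nonzero multiple of $(z_1w_1)^{a_1+a_2}$. A four-dimensional hyperk\"ahler cone is flat, so the asymptotic cone is $(\C^2/\mathbb Z_{a_1+a_2})\times\R^3$.

This cone does not split off $\R^4$. By \cite{CCM}, the space of harmonic functions of at most linear growth therefore has dimension at most $4$, so it is spanned by $1,x_1,x_2,x_3$. Each nonconstant function in this space has the origin as its only critical point. The eigenvalues of its Hessian there are proportional to $\pm a_1,\pm a_2$. So $a_1/a_2$ is a homothety invariant of the metric.

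The weights $(a_1,a_2)=(1,4)$ and $(2,3)$ thus give two non-homothetic ALF Calabi-Yau metrics on $\C^4$ with the same K\"ahler class and the same asymptotic cone.
\end{example}

\end{document}
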